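\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\fA}{{\sf A}}
\newcommand{\fF}{{\sf F}}
\newcommand{\sL}{{\mathscr L}}
\newcommand{\cB}{{\mathscr B}}
\newcommand{\cC}{{\mathscr C}}
\newcommand{\cD}{{\mathscr D}}
\newcommand{\cP}{{\mathscr P}}
\newcommand{\cQ}{{\mathscr Q}}
\newcommand{\cR}{{\mathscr R}}
\newcommand{\cT}{{\mathscr T}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\eps}{\varepsilon}
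\newcommand{\act}{\curvearrowright}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}

\title[Alternating groups of nonamenable groups]{Dynamical alternating groups of nonamenable groups, stability, and the McDuff property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The alternating group of a topologically free Cantor action of an infinite amenable group is known to be McDuff and stable in the sense of Jones and Schmidt. We extend this beyond amenable acting groups. For a minimal topologically free action of a countable group $\Gamma$ admitting F{\o}lner packings, a condition which is automatic when $\Gamma$ is amenable, the McDuff property, property Gamma, stability, and inner amenability of the alternating group are each equivalent to the inner amenability of $\Gamma$. Inner amenability of $\Gamma$ is necessary even without packings. Consequently an infinite finitely generated residually finite group has a free minimal subshift with McDuff alternating group if and only if it is inner amenable. For groups with property (T) we determine all free minimal subshifts whose topological full group is McDuff. We also show that, given an invariant probability measure, a finitely generated alternating group is stable as soon as it is inner amenable.
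\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Central sequences have been used to distinguish II$_1$ factors ever since Murray and von Neumann introduced {\it property Gamma}, which asks for a central sequence of unitaries of trace zero \cite{MvN}. McDuff later showed that a II$_1$ factor has two central sequences which fail to commute asymptotically precisely when it absorbs the hyperfinite factor tensorially \cite{McD}, and such factors are now called {\it McDuff}. We apply both terms to an ICC countable group $G$ when they apply to its von Neumann algebra $\sL G$. The counterpart in orbit equivalence is due to Jones and Schmidt \cite{JS}: a group is {\it JS-stable} if it has a free ergodic p.m.p.\ action whose orbit relation absorbs the ergodic hyperfinite relation. Property Gamma and JS-stability each force the group to be {\it inner amenable}, that is, to carry an atomless conjugation-invariant mean \cite{Eff,JS}. For general groups these four properties are all different \cite{Vae,DV}.

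They are difficult to arrange in a nonamenable group which is simple and finitely generated. An action $\Gamma\act X$ on the Cantor set has a topological full group $[[\Gamma\act X]]$, and inside it Nekrashevych's alternating group $\fA(\Gamma,X)$. The latter is simple if the action is minimal, and finitely generated if in addition $\Gamma$ is finitely generated and the action is expansive \cite{Nek}. Kerr and Tucker-Drob proved that if $\Gamma$ is infinite and amenable and the action is topologically free, then every group lying between these two has property Gamma and is JS-stable \cite{KT}. Kerr and Petrakos then strengthened property Gamma to the McDuff property under the same hypotheses \cite{KP}. In both papers the central sequences in the factor are built over F{\o}lner sets in an orbit. Amenability of an action is likewise the hypothesis in the recent work of Bashwinger and DeBonis on Houghton-like groups \cite{BD}.

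In this paper we allow $\Gamma$ to be any countably infinite group, and consider minimal topologically free actions. We say that the action has {\it F{\o}lner packings} if there are finite families of arbitrarily small disjoint clopen sets which $\Gamma$ approximately permutes in an approximately free way (Definition~\ref{D-packing}). This is automatic when $\Gamma$ is amenable. It also holds for free odometers and free regular Toeplitz subshifts of all residually finite groups, where there need not be F{\o}lner sets in any orbit. Our main result, Theorem~\ref{T-main}, says that for an action with F{\o}lner packings and any group $G$ with $\fA(\Gamma,X)\subseteq G\subseteq[[\Gamma\act X]]$ one has
\begin{align*}
\Gamma\text{ is inner amenable}
&\iff G\text{ is inner amenable}\iff G\text{ has property Gamma}\\
&\iff G\text{ is McDuff}\iff G\text{ is JS-stable}.
\end{align*}
For amenable $\Gamma$ this is the minimal case of the theorems of \cite{KT,KP} quoted above. The passage of inner amenability from $G$ to $\Gamma$ needs neither packings nor an invariant measure (Theorem~\ref{T-converse}). In Section~\ref{S-range} we draw the following conclusions about the range of acting groups for which such theorems can hold:
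\begin{enumerate}
\item \emph{every} free minimal Cantor action of $\Gamma$ has McDuff alternating group if and only if $\Gamma$ is amenable,
\item when $\Gamma$ is residually amenable, \emph{some} free minimal Cantor action of $\Gamma$ has McDuff alternating group if and only if $\Gamma$ is inner amenable.
\end{enumerate}
If $\Gamma$ is finitely generated and residually finite then the action in (ii) can be taken to be a subshift. We thus obtain simple finitely generated McDuff groups from $F_2\times\Z$, from braid groups, and even from groups with property (T).

We also prove two results in which packings are not assumed. The first is that if the action preserves a probability measure and $\fA(\Gamma,X)$ is finitely generated, then $G$ is JS-stable if and only if it is inner amenable (Theorem~\ref{T-IAstable}). The second concerns finitely generated groups having a normal subgroup with property (T) and amenable quotient. For their free minimal subshifts, packings are necessary for the topological full group to be inner amenable (Theorem~\ref{T-T}). In particular, if $\Gamma$ itself has property (T), then the topological full group is McDuff exactly when $\Gamma$ has infinitely many finite conjugacy classes and the subshift is regular Toeplitz. We have not been able to decide whether inner amenability implies the McDuff property for every finitely generated alternating group (Question~\ref{Q-main}).

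The proof of the main theorem begins by producing approximately conjugation-invariant families of $3$-cycles. This step is modelled on the theorem of Kida and Tucker-Drob that compact actions of inner amenable groups give inner amenable groupoids \cite{KidT}. Unlike the towers in \cite{KT,KP}, ours overlap, and the $3$-cycles do not commute. We therefore single out one of them by means of rare, pairwise independent events. As in \cite{KP}, the probability of each event is of the order of the reciprocal of the size of the family. For JS-stability the events are taken in the Bernoulli action indexed by the clopen subsets of $X$. For the McDuff property they are manufactured inside the group factor from a second, much finer family of $3$-cycles. Here we use the central limit theorem, following \cite{KecT,KT}.

\section{Dynamical alternating groups and F{\o}lner packings}\label{S-prelim}

Throughout the paper $\Gamma$ is a countably infinite group and $\Gamma\act X$ is a minimal action on the Cantor set which is {\it topologically free}, meaning that the points with trivial stabilizer are dense. We write $\cC$ for the set of clopen subsets of $X$ other than $\emptyset$ and $X$. Groups act on themselves by conjugation, on products diagonally, and on measures by pushforward. For measures, $\|\cdot\|$ is the $\ell^1$-norm.

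A {\it Reiter sequence} for an action of a countable group $G$ on a set is a sequence $(\mu_n)$ of finitely supported probability measures with $\|h\mu_n-\mu_n\|\to0$ for all $h\in G$. Its weak$^*$ cluster points are invariant means, and such a sequence exists whenever there is an invariant mean. The group $\Gamma$ is inner amenable if and only if for every finite $K\subseteq\Gamma$ and $\beta>0$ there are arbitrarily large finite sets $\Sigma\subseteq\Gamma$ with $|t\Sigma t^{-1}\triangle\Sigma|\le\beta|\Sigma|$ for all $t\in K$.

The {\it topological full group} $\fF=[[\Gamma\act X]]$ consists of the homeomorphisms $g$ of $X$ for which there is a continuous map $c_g:X\to\Gamma$ with $gx=c_g(x)x$. By topological freeness $c_g$ is unique, and $\Gamma$ is a subgroup of $\fF$. We have $c_{gh}(x)=c_g(hx)c_h(x)$. It follows that if $g$ preserves every level set of $c_h$ then
\begin{equation}\label{E-conj}
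c_{hgh^{-1}}(hx)=c_h(x)\,c_g(x)\,c_h(x)^{-1}\qquad(x\in X).
\end{equation}

Let $D$ be a nonempty clopen set and let $r,s\in\Gamma$ be such that $D$, $rD$, $sD$ are pairwise disjoint. The associated {\it $3$-cycle} $g\in\fF$ acts as $r$ on $D$, as $sr^{-1}$ on $rD$, as $s^{-1}$ on $sD$, and trivially elsewhere. We call the pair $((D,rD,sD),g)\in\cC^3\times\fF$ a {\it tower}, the three sets its {\it levels}, and their union its {\it support}. The {\it alternating group} $\fA=\fA(\Gamma,X)$ is the group generated by all $3$-cycles. By an {\it intermediate group} we mean a subgroup of $\fF$ containing $\fA$.

\begin{theorem}[\cite{Nek}]\label{T-Nek}
Every nontrivial subgroup of $\fF$ normalized by $\fA$ contains $\fA$. If $\Gamma$ is finitely generated and the action is expansive, then $\fA$ is finitely generated.
\end{theorem}

\begin{lemma}\label{L-germs}
Let $x_1,\dots,x_k\in X$ be distinct, let $t_1,\dots,t_k\in\Gamma$ be such that the points $t_ix_i$ are distinct, and let $U$ be an open set containing all of the $x_i$ and $t_ix_i$. Then there is an $h\in\fA$ supported in $U$ with $c_h(x_i)=t_i$ for all $i$.
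\end{lemma}

\begin{proof}
Every orbit has infinitely many points in $U$. Choose $r_i,s_i\in\Gamma$ so that the $r_ix_i$ and $s_ix_i$ are $2k$ distinct points of $U$, different from all $x_j$ and $t_jx_j$. For small clopen neighborhoods $D_i$ of the $x_i$, apply first the disjoint $3$-cycles on $(D_i,r_iD_i,s_iD_i)$ and then those on $(r_iD_i,t_iD_i,s_iD_i)$.
\end{proof}

Thus $\fA$ is an infinite simple group which acts minimally on $X$. It has no fixed point in $\cC$, and by Theorem~\ref{T-Nek} it has none in $\fF\setminus\{1\}$. By simplicity all of its orbits in these two sets are infinite. In particular every intermediate group is ICC.

\begin{definition}\label{D-packing}
Let $K\subseteq\Gamma$ be finite, $\cP$ a clopen partition of $X$, and $\eps>0$. A {\it $(K,\cP,\eps)$-packing} is a nonempty finite collection $\cQ$ of pairwise disjoint nonempty clopen sets such that
\begin{enumerate}
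\item each member of $\cQ$ is contained in a member of $\cP$, and
\item for all but at most $\eps|\cQ|$ of the $Q\in\cQ$, the sets $tQ$ for $t\in K$ are distinct members of $\cQ$.
\end{enumerate}
The action {\it has F{\o}lner packings} if such a collection exists for all $K$, $\cP$, and $\eps$.
\end{definition}

A packing is not required to cover any definite portion of $X$.

\begin{example}\label{E-amenable}
If $\Gamma$ is amenable then the action has F{\o}lner packings. Take $\cQ=\{tB:t\in T\}$, where $T$ is a F{\o}lner set and $B$ is a small enough clopen neighborhood of a point with trivial stabilizer.
\end{example}

\begin{example}\label{E-regular}
Let $\Gamma\act Z$ be an inverse limit of transitive actions on finite sets, with invariant probability measure $\lambda$. We call $X$ a {\it regular extension} of $Z$ if there is a factor map $\pi:X\to Z$ whose fibers are $\lambda$-almost all singletons. The subshifts of this kind are the regular Toeplitz subshifts.

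A free regular extension has F{\o}lner packings. Given $K$ and $\cP$, use freeness to refine $\cP$ so that $sP\cap tP=\emptyset$ for all $P\in\cP$ and distinct $s,t\in K$. The points of $Z$ whose fiber meets two members of $\cP$ form a closed null set. Off a clopen neighborhood of this set of small measure, the member of $\cP$ containing $\pi^{-1}(z)$ depends continuously on $z$. Hence for a sufficiently large finite quotient of $Z$, all but an arbitrarily small proportion of the preimages in $X$ of its points lie in a single member of $\cP$. These preimages form the desired packing.
\end{example}

We say that a finite set $\cT\subseteq\cC^d\times\fF$ is {\it separated} if the $2|\cT|$ tuples $w$ and $gw$ for $(w,g)\in\cT$ are all distinct.

\begin{lemma}\label{L-local}
Suppose that $\Gamma$ is inner amenable and that the action has F{\o}lner packings. Let $\cB$ be a finite collection of nonempty clopen sets, $K\subseteq\Gamma$ a finite set, and $\eps>0$. Then there is a $\Delta\in\N$ such that for every $\eta>0$ there are a finite separated set $\cT$ of towers and probability measures $\mu_B$ on $\cT$ for $B\in\cB$ satisfying the following:
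\begin{enumerate}
\item any two levels of towers in $\cT$ are equal or disjoint,
\item the support of a tower in $\cT$ meets the supports of at most $\Delta$ towers in $\cT$,
\item $\mu_B$ is carried by towers supported in $B$ and gives each of them mass at most $\eta$,
\item $\|t\mu_B-\mu_{tB}\|<\eps$ whenever $t\in K$ and $B,tB\in\cB$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $(K_n,\cP_n,1/n)$-packings $\cQ_n$, where the $K_n$ increase to $\Gamma$ and the mesh of $\cP_n$ tends to zero. Then $|\cQ_n|\to\infty$. Passing to a subsequence, we may assume that for every clopen set $B$ the proportion of members of $\cQ_n$ contained in $B$ has a limit $\lambda(B)$. This defines an invariant probability measure $\lambda$, which has full support by minimality.

Write $B_s=B\cap s^{-1}B$, so that $t(B_s)=(tB)_{tst^{-1}}$. We claim that for every finite collection $\cB'$ of nonempty clopen sets and every finite $L\subseteq\Gamma$ there are finitely supported probability measures $\kappa_B$ on $\{s\in\Gamma\setminus L:B_s\ne\emptyset\}$, for $B\in\cB'$, such that $\|t\kappa_B-\kappa_{tB}\|<\eps/3$ whenever $t\in K$ and $B,tB\in\cB'$.

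To see this, let $\beta>0$ and take a finite set $\Sigma\subseteq\Gamma$ with $|\Sigma|\ge1/\beta$ and $|t\Sigma t^{-1}\triangle\Sigma|\le\beta|\Sigma|$ for $t\in K$. Let $\kappa$ be the law of $uv^{-1}$, where $u$ and $v$ are independent and uniform in $\Sigma$. Its atoms have mass at most $\beta$, and $\|t\kappa-\kappa\|\le2\beta$ for $t\in K$. By the Cauchy--Schwarz inequality,
\[
\sum_{s\in\Gamma}\kappa(s)\lambda(B_s)=\int_X\Big(\frac1{|\Sigma|}\sum_{u\in\Sigma}1_{u^{-1}B}\Big)^2d\lambda\ge\lambda(B)^2 .
\]
The measure $\tilde\kappa_B(s)=\kappa(s)\lambda(B_s)1_{\Gamma\setminus L}(s)$ therefore has total mass at least $\lambda(B)^2-\beta|L|$, and $\|t\tilde\kappa_B-\tilde\kappa_{tB}\|\le2\beta+2\beta|L|$. For small $\beta$ the normalizations of these measures verify the claim.

Apply the claim to $\cB$ and $L=\{1\}$ to get measures $\kappa_B$, and let $L_1$ be a finite set containing $1$ and their supports. Apply it again, to the nonempty sets $B_r$ with $B\in\cB$ and $r\in L_1$ and to $L=L_1^2$, to get measures $\kappa'_{B_r}$. Let $L_2$ be a finite set containing $L_1^2$ and their supports, and put $\Delta=9|L_2|^2$.

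Now let $\eta>0$. Let $\cQ_n'$ be the set of all $D\in\cQ_n$ for which the sets $uD$ with $u\in L_2$ are distinct members of $\cQ_n$. For a nonempty clopen set $C$, the number of members of $\cQ'_n$ contained in $C$ is $(\lambda(C)+o(1))|\cQ_n|$. Let $\omega_C$ be the uniform probability measure on them. Each $t\in\Gamma$ maps all but $o(|\cQ_n|)$ members of $\cQ_n'$ into $\cQ_n'$. We can thus fix $n$ so that, for the finitely many nonempty sets $C=(B_r)_s$ with $B\in\cB$, $r\in L_1$, and $s\in L_2$, the atoms of $\omega_C$ have mass at most $\eta$ and $\|t\omega_C-\omega_{tC}\|<\eps/3$ for $t\in K$.

Let $\cT$ be the set of towers given by the triples $(D,r,s)$ with $D\in\cQ_n'$, $r\in L_1\setminus\{1\}$, and $s\in L_2\setminus L_1^2$. Define $\mu_B$ by choosing $r$ according to $\kappa_B$, then $s$ according to $\kappa'_{B_r}$, and then $D$ according to $\omega_{(B_r)_s}$. The sets $D$, $rD$, and $sD$ then lie in $B$, and (iii) follows. Adding the errors in the three choices gives (iv). All levels belong to $\cQ_n$, and each member of $\cQ_n$ is a level of at most $3|L_2|^2$ towers, which gives (i) and (ii).

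Finally, each of the tuples $w=(D,rD,sD)$ and $gw=(rD,sD,D)$ determines $D$, $r$, and $s$. An equality $(rD,sD,D)=(D',r'D',s'D')$ would give $sD=r'rD$ and hence $s=r'r\in L_1^2$, which is excluded. So $\cT$ is separated.
\end{proof}

\begin{lemma}\label{L-global}
Suppose that $\Gamma$ is inner amenable and that the action has F{\o}lner packings. Let $\Omega\subseteq\fF$ be finite, $\cP$ a clopen partition, and $\eps>0$. Then there is a probability measure $\mu$ on a finite separated set of towers such that any two levels are equal or disjoint, each tower is supported in a member of $\cP$, and $\|h\mu-\mu\|<\eps$ for all $h\in\Omega$.
\end{lemma}

\begin{proof}
Refine $\cP$ so that the maps $c_h$ for $h\in\Omega$ are constant on its members, and let $K$ be the set of their values. Take a $(K,\cP,\eps/4)$-packing $\cQ$, apply Lemma~\ref{L-local} to $\cQ$, $K$, and $\eps/4$, and set $\mu=|\cQ|^{-1}\sum_{Q\in\cQ}\mu_Q$. If $h\in\Omega$ acts on $Q$ as $t\in K$ then $h\mu_Q=t\mu_Q$. Thus for all but at most $\eps|\cQ|/4$ of the $Q\in\cQ$ we have $hQ\in\cQ$ and $\|h\mu_Q-\mu_{hQ}\|<\eps/4$. Since $Q\mapsto hQ$ is injective, $\|h\mu-\mu\|\le3\eps/4$.
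\end{proof}

\section{Inner amenability}\label{S-IA}

If an intermediate group is inner amenable then there is an $\fA$-invariant mean on $\fF\setminus\{1\}$. In this section we derive two consequences of the existence of such a mean. Some care is needed because $\fA$ need not contain $\Gamma$. We begin with a topological counterpart of the fact that conjugation-invariant means on a nonamenable ergodic groupoid are balanced \cite{KidT}.

\begin{lemma}\label{L-near}
Suppose that $\Gamma$ is nonamenable, and let $m$ be an $\fA$-invariant mean on $\fF$. Then $m(\{g:gU=U\})=1$ for every clopen set $U$.
\end{lemma}

\begin{proof}
As we may replace $U$ by its complement, it suffices to show that $W=\{g:gU\not\subseteq U\}$ is null. Suppose that it is not. Let $X_0$ be the set of points with trivial stabilizer, and choose a point $y_V\in V\cap X_0$ for every nonempty clopen set $V$. Let $H$ be the group of elements of $\fA$ supported in $U$. Conjugating $g$ by an element of $H$ does not change the set $gU\setminus U$, which $H$ fixes pointwise. Therefore $g\mapsto g^{-1}y_{gU\setminus U}$ is an $H$-equivariant map from $W$ to $U\cap X_0$. It sends $m|_W$ to a nonzero $H$-invariant finitely additive measure $\sigma$.

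By Lemma~\ref{L-germs} and compactness, for every $t\in\Gamma$ the set $U\cap t^{-1}U$ has a finite partition on each piece of which $t$ agrees with an element of $H$. So $\sigma(tE)=\sigma(E)$ whenever $E$ and $tE$ are contained in $U\cap X_0$. By minimality we can write $X=\bigsqcup_{i=1}^k t_iU_i$ with $U_i\subseteq U$. Then $E\mapsto\sum_i\sigma(U_i\cap t_i^{-1}E)$ is a nonzero finite $\Gamma$-invariant finitely additive measure on the free $\Gamma$-set $X_0$, contradicting nonamenability.
\end{proof}

We call a sequence $(\mu_n)$ of measures on $\fF$ {\it local} if for every clopen set $U$ and all sufficiently large $n$ we have $gU=U$ for every $g\in\supp\mu_n$. Suppose that $\Gamma$ is nonamenable and $G$ is an intermediate group. Applying Lemma~\ref{L-near} to cluster points, we see that every Reiter sequence for $G\act\fF$ satisfies $\mu_n(\{g:gU=U\})\to1$ for each $U$. It can therefore be made local by a perturbation tending to zero in norm.

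\begin{theorem}\label{T-converse}
If some intermediate group is inner amenable then $\Gamma$ is inner amenable.
\end{theorem}

\begin{proof}
Let $m$ be an $\fA$-invariant mean on $\fF\setminus\{1\}$, and suppose that $\Gamma$ is not inner amenable. Then $\Gamma$ is nonamenable, and the normal subgroup $N$ of elements with finite conjugacy class is finite. For $g\ne1$ put $C(g)=c_g(X)\setminus\{1\}$, and define a mean on $\Gamma$ by
\[
\sigma(E)=\int\frac{|E\cap C(g)|}{|C(g)|}\,dm(g).
\]
The set of points fixed by some nontrivial element of $N$ is closed, invariant, and proper, hence empty. So there is a clopen partition each member of which is disjoint from its images under $N\setminus\{1\}$. By Lemma~\ref{L-near} it follows that $\sigma(N)=0$.

Fix a partition $\cR$ of $X$ into four nonempty clopen sets. By minimality and compactness there is a finer clopen partition $\cP$ such that each $P\in\cP$ has a translate inside each member of $\cR$. Let $t\in\Gamma$. The nonempty sets $V=P\cap t^{-1}R$ with $P\in\cP$ and $R\in\cR$ form a partition of $X$ into at most $4|\cP|$ pieces. Since $V\cup tV$ meets at most two members of $\cR$, there are translates $rV$ and $sV$ which are disjoint from it and from each other. Let $h_V\in\fA$ be the $3$-cycle on $(V,rV,sV)$ followed by the one on $(rV,tV,sV)$. Then $c_{h_V}$ equals $t$ on $V$ and takes at most $16$ values.

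By Lemma~\ref{L-near} and \eqref{E-conj}, for $m$-almost every $g$ we have
\[
tC(g)t^{-1}\subseteq\bigcup_VC(h_Vgh_V^{-1})
\quad\text{and}\quad
|C(h_Vgh_V^{-1})|\le16|C(g)|\ \text{ for all }V.
\]
Integrating and using the invariance of $m$, we get $\sigma(t^{-1}Et)\le64|\cP|\sigma(E)$ for all $E\subseteq\Gamma$. The constant does not depend on $t$. Define $\bar\sigma(E)$ to be the supremum of $\sum_i\sigma(t_i^{-1}E_it_i)$ over all finite partitions $\{E_i\}$ of $E$ and all choices of $t_i\in\Gamma$. Then $\bar\sigma$ is a conjugation-invariant finitely additive measure with $\sigma\le\bar\sigma\le64|\cP|\sigma$. It vanishes on $N$, and by invariance it has no atom outside $N$. Hence $\Gamma$ is inner amenable, a contradiction.
\end{proof}

The converse fails for some action of every nonamenable inner amenable group. The obstruction is the one which Kida and Tucker-Drob used to show that Bernoulli orbit relations of nonamenable groups are not inner amenable \cite{KidT}.

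\begin{theorem}\label{T-Bernoulli}
Suppose that $\Gamma$ is nonamenable and that there is an invariant Borel probability measure $\lambda$ such that $\Gamma\act(X,\lambda)$ is isomorphic to the Bernoulli action with base $(\frac12,\frac12)$. Then no intermediate group is inner amenable.
\end{theorem}

\begin{proof}
Otherwise there is a local Reiter sequence $(\mu_n)$ for $\fA\act\fF\setminus\{1\}$. For $g\ne1$ let $p_g$ be the normalized indicator function in $L^1(X\times\Gamma)$ of $\{(x,s):c_g(x)=s\ne1\}$, which makes sense because $\lambda$ has full support. Put $p_n=\sum_g\mu_n(g)p_g$.

Let $t\in\Gamma$. By Lemma~\ref{L-germs} we can partition $X$ into clopen sets $V$ on each of which $t$ agrees with some $h_V\in\fA$. For large $n$, $g\in\supp\mu_n$, and $x\in V$, equation \eqref{E-conj} gives $p_{h_Vgh_V^{-1}}(tx,tst^{-1})=p_g(x,s)$. Hence
\[
\sum_{s\in\Gamma}\int_X|p_n(tx,tst^{-1})-p_n(x,s)|\,d\lambda(x)\le\sum_V\|h_V\mu_n-\mu_n\|\to0 .
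\]
The unit vectors $\zeta_n=\sqrt{p_n}$ in $L^2(X)\otimes\ell^2(\Gamma\setminus\{1\})$ are thus asymptotically $\Gamma$-invariant. The Koopman representation on the orthogonal complement of the constants is contained in a multiple of the regular representation, and so is its tensor product with any representation. By nonamenability there are therefore $\zeta_n'\in\ell^2(\Gamma\setminus\{1\})$ with $\|\zeta_n-1\otimes\zeta_n'\|_2\to0$.

Approximating a Bernoulli coordinate, choose a clopen set $P$ with $\lambda(P\triangle s^{-1}P)\ge\frac14$ for all $s\ne1$. By locality, for large $n$ we have $\zeta_n(x,s)=0$ whenever $x\in P\triangle s^{-1}P$. Hence $\|\zeta_n'\|_2\le2\|\zeta_n-1\otimes\zeta_n'\|_2\to0$, which is absurd.
\end{proof}

\section{Jones--Schmidt stability}\label{S-JS}

We use the following criterion, which is Theorem~3.4 of \cite{JS} (see also Section~3 of \cite{Kid}).

\begin{theorem}[\cite{JS}]\label{T-JS}
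Let $G\act(Y,\nu)$ be a free ergodic p.m.p.\ action. Suppose that there are automorphisms $T_n$ in the full group of its orbit relation and measurable sets $A_n\subseteq Y$ such that
\begin{enumerate}
\item $\nu(\{y:T_nhy\ne hT_ny\})\to0$ and $\nu(hA_n\triangle A_n)\to0$ for all $h\in G$,
\item $\nu(T_nE\triangle E)\to0$ for all measurable $E\subseteq Y$,
\item $\inf_n\nu(T_nA_n\triangle A_n)>0$.
\end{enumerate}
Then the orbit relation absorbs the ergodic hyperfinite relation, so that $G$ is JS-stable.
\end{theorem}

A single action will serve for all of our applications. Let $\T=\R/\Z$, identified with $[0,1)$, and let $Y=\T^{\cC}$ with its Haar measure $\nu$. The group $\fF$ acts by $(hy)(C)=y(h^{-1}C)$. Every intermediate group acts faithfully on $\cC$ with infinite orbits, and so its action on $(Y,\nu)$ is free and ergodic.

For $w=(w_1,\dots,w_d)\in\cC^d$ define a character $\theta_w:Y\to\T$ by
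\[
\theta_w(y)=\sum_{j=1}^d2^jy(w_j).
\]
Then $\theta_{hw}(hy)=\theta_w(y)$. The coefficients with which the coordinates of $y$ occur in $\theta_w$ determine $w$, and their sum depends only on $d$. So for distinct $w,w'\in\cC^d$ the characters $\theta_w$ and $\theta_{w'}$ are linearly independent over $\Z$, which means that they are independent and uniformly distributed random variables.

We say that a measure $\mu$ on $\cC^d\times\fF$ is {\it separated} if it has total mass at most one and its support is a finite separated set. For such a $\mu$ and $a=(w,g)\in\cC^d\times\fF$ put
\[
E_a=\{\theta_w<\mu(a)/8\},\qquad\text{so that}\qquad gE_a=\{\theta_{gw}<\mu(a)/8\}.
\]
As $a$ ranges over $\supp\mu$, the sets $E_a$ and $gE_a$ form a pairwise independent family whose measures add up to at most $\frac14$. Let $R$ be the set of points lying in at least two members of this family, and define
\[
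Y_a(\mu)=E_a\setminus(R\cup g^{-1}R).
\]

\begin{lemma}\label{L-select}
Let $\mu$ and $\mu'$ be separated measures on $\cC^d\times\fF$. Then
\begin{enumerate}
\item the sets $Y_a(\mu)$ and $gY_a(\mu)$ for $a=(w,g)$ are all pairwise disjoint,
\item $\nu(Y_a(\mu))\ge\mu(a)/16$ for all $a$,
\item $Y_{ha}(h\mu)=hY_a(\mu)$ for all $a$ and all $h\in\fF$,
\item $\sum_a\nu(Y_a(\mu)\triangle Y_a(\mu'))\le\|\mu-\mu'\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (i) holds because $Y_a(\mu)\subseteq E_a\setminus R$ and $gY_a(\mu)\subseteq gE_a\setminus R$, and (iii) is clear. By pairwise independence $E_a\cap R$ and $gE_a\cap R$ each have measure at most $\nu(E_a)/4$, which gives (ii).

For (iv), by comparing both measures with their minimum we may assume that $\mu'\le\mu$. Put $\delta=\|\mu-\mu'\|$ and mark the sets associated to $\mu'$ with a prime. Then $E_a'\subseteq E_a$ and $R'\subseteq R$. Hence $Y_a(\mu)\setminus Y_a(\mu')\subseteq E_a\setminus E_a'$, and these sets contribute at most $\delta/8$ to the sum. If $y\in Y_a(\mu')\setminus Y_a(\mu)$, then either $y\in E_a'\cap(R\setminus R')$ or $gy\in gE_a'\cap(R\setminus R')$. In the first case $y\in E\setminus E'$ for some member $E$ of the family other than $E_a$. These differences are independent of $E_a'$ and have total measure at most $\delta/4$, so the first case has probability at most $\delta\mu(a)/32$. The same bound holds for the second case. The sum in (iv) is therefore at most $\delta/8+\delta/16$.
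\end{proof}

\begin{lemma}\label{L-stable}
Let $G$ be an intermediate group. Suppose that for every finite $\Omega\subseteq G$, clopen partition $\cP$, and $\eps>0$ there are a $d\in\N$ and a separated probability measure $\mu$ on $\cC^d\times G$ such that $\|h\mu-\mu\|<\eps$ for all $h\in\Omega$ and $gP=P$ for all $(w,g)\in\supp\mu$ and $P\in\cP$. Then $G$ is JS-stable.
\end{lemma}

\begin{proof}
Given such a $\mu$, let $T$ be the involution of $Y$ which acts as $g$ on $Y_a(\mu)$ and as $g^{-1}$ on $gY_a(\mu)$ for each $a=(w,g)$, and trivially elsewhere. Put $A=\bigcup_aY_a(\mu)$. By (i) and (ii) of Lemma~\ref{L-select} we have $\nu(TA\triangle A)\ge\frac18$. By (iii) and (iv), for $h\in\Omega$ we have $\nu(hA\triangle A)<\eps$, and $hTh^{-1}$ agrees with $T$ off a set of measure less than $2\eps$. Moreover $T$ does not change the coordinates $y(C)$ for which $C$ is a union of members of $\cP$. Letting $\Omega$ exhaust $G$ while $\eps$ and the mesh of $\cP$ tend to zero, we obtain sequences as in Theorem~\ref{T-JS}.
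\end{proof}

Lemmas~\ref{L-global} and \ref{L-stable} together yield the following.

\begin{theorem}\label{T-stable}
If $\Gamma$ is inner amenable and the action has F{\o}lner packings, then every intermediate group is JS-stable.
\end{theorem}

Lemma~\ref{L-stable} makes no demands on the size or disjointness of the clopen sets involved. This enables us to apply it in the absence of packings.

\begin{theorem}\label{T-IAstable}
Suppose that the action has an invariant Borel probability measure and that $\fA$ is finitely generated. Then an intermediate group is JS-stable if and only if it is inner amenable.
\end{theorem}

\begin{proof}
JS-stability implies inner amenability by Proposition~4.1 of \cite{JS}. Suppose conversely that the intermediate group $G$ is inner amenable. By Example~\ref{E-amenable} and Theorem~\ref{T-stable} we may assume that $\Gamma$ is nonamenable. Fix a local Reiter sequence $(\mu_n)$ for $G\act G\setminus\{1\}$.

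We first observe that if $(\omega_n)$ is a Reiter sequence for an action of $G$ in which $\fA$ has no fixed point, then
\begin{equation}\label{E-fix}
\limsup_n\omega_n(\Fix k)<1\qquad\text{for all }k\in G\setminus\{1\}.
\end{equation}
Indeed, otherwise there is a cluster point $m$ for which the normal subgroup $\{k:m(\Fix k)=1\}$ is nontrivial. This subgroup contains $\fA$ by Theorem~\ref{T-Nek}, so the finitely many generators of $\fA$ have a common fixed point.

Next we construct a Reiter sequence for $G\act\cC$. Let $\lambda$ be a $\Gamma$-invariant, and hence $G$-invariant, probability measure on $X$. For a finitely supported probability measure $\mu$ on $G$, let $\mu_{x,s}$ be its restriction to $\{g:c_g(x)=s\}$. Define a probability measure on $G\times G$ by
\[
\tilde\mu=\int_X\sum_{s\in\Gamma}\frac{\mu_{x,s}\otimes\mu_{x,s}}{\|\mu_{x,s}\|}\,d\lambda(x),
\]
where terms with $\mu_{x,s}=0$ are omitted. The equality $c_g(x)=c_{g'}(x)$ says that $g$ and $g'$ agree near $x$, and so $\mu\mapsto\tilde\mu$ is $G$-equivariant. It is also $3$-Lipschitz, since this is true of the map $\alpha\mapsto\alpha\otimes\alpha/\|\alpha\|$ on positive measures. Thus $(\tilde\mu_n)$ is a Reiter sequence.

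Take a $3$-cycle $k$ which is trivial on some nonempty clopen set $V$. For large $n$, every $g\in\supp\mu_n$ preserves $V$ and hence agrees with $kgk^{-1}$ on $V$. Writing $C_G(k)$ for the centralizer, we deduce that the mass of $\tilde\mu_n$ off the diagonal is at least
\[
\lambda(V)\sum_{g\in\supp\mu_n\setminus C_G(k)}\frac{\mu_n(g)\mu_n(kgk^{-1})}{\mu_n(g)+\mu_n(kgk^{-1})}
\ge\frac{\lambda(V)}2\big(1-\mu_n(C_G(k))-\|k\mu_n-\mu_n\|\big).
\]
By \eqref{E-fix} this is eventually bounded away from zero. For an off-diagonal pair $(g,g')$ in the support of $\tilde\mu_n$, the clopen set $\{x:c_g(x)\ne c_{g'}(x)\}$ belongs to $\cC$, and it depends equivariantly on the pair. Conditioning $\tilde\mu_n$ on the complement of the diagonal and pushing forward, we obtain a Reiter sequence $(\omega_n)$ on $\cC$.

We now verify the hypothesis of Lemma~\ref{L-stable}. Let $\Omega$, $\cP$, and $\eps$ be given. Fix $n_0$ with $\|h\mu_{n_0}-\mu_{n_0}\|<\eps/3$ for $h\in\Omega$, and put $W=\supp\mu_{n_0}$. For $k\ne1$ let $\mu_n^k$ be $\mu_n$ conditioned on $G\setminus C_G(k)$. By \eqref{E-fix} and locality we can fix $n$ so large that
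\begin{enumerate}
\item $\|h\mu_n^k-\mu_n^{hkh^{-1}}\|<\eps/3$ for all $k\in W$ and $h\in\Omega$,
\item every $g\in\supp\mu_n$ preserves the members of $\cP$,
\item $gkg^{-1}\notin W$ for all $k\in W$ and $g\in\supp\mu_n^k$.
\end{enumerate}
For (iii), note that the elements of $W$ are distinguished by their values on finitely many clopen sets $U$, and that $gkg^{-1}U=kU$ once $g$ preserves $U$ and $kU$. So for large $n$, $gkg^{-1}\in W$ forces $gkg^{-1}=k$.

Let $L$ be the set of products of at most two elements of $W\cup\supp\mu_n$. By \eqref{E-fix}, if we take first $d$ and then $j$ large, the map $l\mapsto lz$ is injective on $L$ for a set of $z\in\cC^d$ of $\omega_j^{\otimes d}$-measure as close to one as we wish. Conditioning on this set gives a measure $\omega$ with $\|h\omega-\omega\|<\eps/3$ for $h\in\Omega$. Choose $k$ according to $\mu_{n_0}$, then $g$ according to $\mu_n^k$, and $z$ independently according to $\omega$. Let $\mu$ be the law of $(w,g)$, where $w=(z,kz,gz)\in\cC^{3d}$. Then $\|h\mu-\mu\|<\eps$ for $h\in\Omega$.

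It remains to check that $\mu$ is separated. Consider two outcomes $(k,g,z)$ and $(k',g',z')$. If $w=w'$ then they coincide. If $gw=g'w'$ then $gz=g'z'$ and $g^2z=g'^2z'=g'gz$, so that $g=g'$ and again $w=w'$. If $gw=w'$ then $z'=gz$ and $k'gz=gkz$, so that $gkg^{-1}=k'\in W$, contrary to (iii).
\end{proof}

\section{The McDuff property}\label{S-McDuff}

We write $u_g$ for the canonical unitaries in $\sL\fF$, $\tau$ for the trace, and $M^\omega$ for the tracial ultrapower of $M$ along a fixed free ultrafilter on $\N$. By \cite{McD}, a II$_1$ factor with separable predual is McDuff if it has a bounded central sequence $(x_n)$ with $\|[x_n,x_n^*]\|_2\not\to0$.

Subgroups of $\fF$ with pairwise disjoint supports generate their direct product. Their von Neumann algebras therefore commute and are independent with respect to $\tau$. This will let us reproduce, inside $(\sL\fA)^\omega$, the coordinates of $Y$ indexed by any finite disjoint family of clopen sets.

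\begin{lemma}\label{L-Haar}
Suppose that $\Gamma$ is inner amenable and that the action has F{\o}lner packings. Then there are Haar unitaries $U_B\in(\sL\fA)^\omega$ for $B\in\cC$ such that
\begin{enumerate}
\item the unitaries associated to pairwise disjoint sets commute and are jointly independent,
\item $u_hU_Bu_h^*=U_{hB}$ whenever $h\in\fF$ and $c_h$ is constant on $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a subgroup $H=\langle g\rangle$ of $\fA$ of order three put $a_H=(u_g+u_g^*)/\sqrt2$. These elements are self-adjoint, have trace zero, and are orthonormal. Fix $\cB$, $K$, and $\eps$, and let $\Delta$, $\eta$, and $\mu_B$ be as in Lemma~\ref{L-local}. Let $p_B$ be the image of $\mu_B$ under $(w,g)\mapsto\langle g\rangle$, and set
\[
\xi_B=\sum_H\sqrt{p_B(H)}\,a_H .
\]
For $t\in K$ and $B,tB\in\cB$ we have $\|u_t\xi_Bu_t^*-\xi_{tB}\|_2^2\le\|t\mu_B-\mu_{tB}\|<\eps$.

We claim that as $\eta\to0$ the moments of $\xi_B$ converge to those of a standard Gaussian. The atoms of $p_B$ have mass at most $\Delta\eta$, and the support of each subgroup that occurs meets the supports of at most $\Delta$ of them. Expand $\tau(\xi_B^k)$ as a sum over tuples $(H_1,\dots,H_k)$, and join $i$ to $j$ if the supports of $H_i$ and $H_j$ meet. The trace of $a_{H_1}\cdots a_{H_k}$ factors over the components of this graph. A component of size one contributes $0$. A component of size two contributes $1$ if its two subgroups are equal and $0$ otherwise. For $j\ge3$, the inequality of arithmetic and geometric means bounds the sum of $\prod_i\sqrt{p_B(H_i)}$ over all connected $j$-tuples by
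\[
C(j,\Delta)\sum_Hp_B(H)^{j/2}=O(\sqrt\eta),
\]
where $C(j,\Delta)$ depends only on $j$ and $\Delta$. So up to an error $O(\sqrt\eta)$, only the tuples whose components are pairs of equal subgroups contribute. Each pairing of $\{1,\dots,k\}$ contributes $1-O(\eta)$, and the claim follows.

Now let $\cB_n$ and $K_n$ increase to $\cC$ and $\Gamma$, and take $\eps=1/n$. Choose $\eta$ so small that the first $n$ moments of the resulting elements $\xi_{B,n}$, for $B\in\cB_n$, are within $1/n$ of the Gaussian moments. The spectral distribution of $\xi_{B,n}$ then converges weakly to the Gaussian, since the latter is determined by its moments. Let $\Phi$ be the Gaussian distribution function, put $\varphi=e^{2\pi i\Phi}$, and let $U_B$ be the class of $(\varphi(\xi_{B,n}))_n$. This is a Haar unitary. Since $\xi_{B,n}$ involves only group elements supported in $B$, we have (i).

The function $\varphi$ is Lipschitz, so its functional calculus on self-adjoint elements is Lipschitz for $\|\cdot\|_2$. Hence $u_tU_Bu_t^*=U_{tB}$ for all $t\in\Gamma$. If $h$ acts as $t$ on $B$, then conjugation by $h$ and by $t$ agree on elements supported in $B$, which gives (ii).
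\end{proof}

\begin{theorem}\label{T-McDuff}
If $\Gamma$ is inner amenable and the action has F{\o}lner packings, then every intermediate group is McDuff.
\end{theorem}

\begin{proof}
Let $\Omega\subseteq\fF$ be finite and $\eps>0$. Let $\cP$ be a clopen partition on whose members the maps $c_h$ for $h\in\Omega$ are constant. Take $\mu$ as in Lemma~\ref{L-global}, and let $\cD$ be the set of levels of the towers in its support. The members of $\cD$ are pairwise disjoint. By Lemma~\ref{L-Haar}(i) there is thus a trace-preserving embedding
\[
\pi:L^\infty(\T^{\cD})\to(\sL\fA)^\omega
\]
which sends the coordinate unitary at $D$ to $U_D$. We regard $L^\infty(\T^\cD)$ as a subalgebra of $L^\infty(Y)$. By Lemma~\ref{L-Haar}(ii) we have
\begin{equation}\label{E-cov}
u_h\pi(1_E)u_h^*=\pi(1_{hE})
\end{equation}
whenever $E$ depends only on coordinates $D\in\cD$ for which $hD\in\cD$ and $c_h$ is constant on $D$.

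Let $\mu'\le\mu$. The $3$-cycle of any tower in $\supp\mu'$ permutes its own three levels and fixes all other members of $\cD$ pointwise. So the sets $Y_a(\mu')$ depend only on the coordinates at levels of towers in $\supp\mu'$, and we can define
\[
v(\mu')=\sum_{a=(w,g)}u_g\,\pi(1_{Y_a(\mu')})\in(\sL\fA)^\omega .
\]
By \eqref{E-cov} the summand at $a$ is a partial isometry from $\pi(1_{Y_a(\mu')})$ to $\pi(1_{gY_a(\mu')})$. By (i) and (ii) of Lemma~\ref{L-select}, it follows that $v=v(\mu)$ is a partial isometry with $v^*v\perp vv^*$ and $\tau(v^*v)\ge\frac1{16}$. Hence $\|[v,v^*]\|_2^2\ge\frac18$.

The element $v-v(\mu')$ is the difference of two partial isometries, obtained by summing over the sets $Y_a(\mu)\setminus Y_a(\mu')$ and over the sets $Y_a(\mu')\setminus Y_a(\mu)$. Lemma~\ref{L-select}(iv) therefore gives
\[
\|v-v(\mu')\|_2\le2\|\mu-\mu'\|^{1/2}.
\]
Now let $h\in\Omega$ and take $\mu'=\min(\mu,h^{-1}\mu)$. Both $\mu'$ and $h\mu'$ are dominated by $\mu$ and lie within $\eps$ of it. Each level of a tower in $\supp\mu'$ lies in a member of $\cP$ and is mapped by $h$ into $\cD$. By \eqref{E-cov} and Lemma~\ref{L-select}(iii) we get $u_hv(\mu')u_h^*=v(h\mu')$, and hence $\|u_hvu_h^*-v\|_2<4\sqrt\eps$.

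A suitable term of a sequence of contractions representing $v$ is then an $x\in\sL\fA$ with $\|[x,x^*]\|_2>\frac13$ and $\|[u_h,x]\|_2<4\sqrt\eps$ for all $h\in\Omega$. Letting $\Omega$ exhaust $\fF$ and $\eps\to0$, we obtain a sequence in $\sL\fA$ which is central in $\sL\fF$ and witnesses the McDuff property for every intermediate group.
\end{proof}

\begin{theorem}\label{T-main}
Let $\Gamma\act X$ be a minimal topologically free action of a countably infinite group on the Cantor set which has F{\o}lner packings. Let $G$ be a subgroup of $[[\Gamma\act X]]$ containing $\fA(\Gamma,X)$. Then the following are equivalent:
\begin{enumerate}
\item $\Gamma$ is inner amenable,
\item $G$ is McDuff,
\item $G$ has property Gamma,
\item $G$ is JS-stable,
\item $G$ is inner amenable.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (i) implies (ii) and (iv) by Theorems~\ref{T-McDuff} and \ref{T-stable}. The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(v) and (iv)$\Rightarrow$(v) hold for all ICC groups \cite{Eff,JS}, and (v)$\Rightarrow$(i) is Theorem~\ref{T-converse}.
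\end{proof}

\section{Property (T) and the necessity of packings}\label{S-T}

In this section the action is free, minimal, and expansive, the group $\Gamma$ is finitely generated, and $N$ is a normal subgroup of $\Gamma$ with property (T). Thus there are a finite generating set $S\subseteq N$ and a $C>0$ such that, in every unitary representation of $N$,
\begin{equation}\label{E-T}
\|\zeta-\Pi\zeta\|^2\le C\sum_{t\in S}\|t\zeta-\zeta\|^2
\end{equation}
for all vectors $\zeta$, where $\Pi$ is the projection onto the invariant vectors \cite{BHV}.

Let $N_k$ be the intersection of the subgroups of $N$ of index at most $k$. It has finite index in $N$ and is normal in $\Gamma$. The $N_k$-invariant clopen sets define a factor $\pi_k:X\to Z_k$, and we write $\pi:X\to Z$ for the inverse limit of these factors. The compact group $\varprojlim N/N_k$ acts on $Z$, and we write $\lambda_z$ for the invariant probability measure on the orbit of $z$. For a clopen partition $\cP$ of $X$, let $\partial\cP\subseteq Z$ and $\partial_k\cP\subseteq Z_k$ be the closed sets of points whose fiber in $X$ meets at least two members of $\cP$. By compactness, the preimages in $Z$ of the sets $\partial_k\cP$ decrease to $\partial\cP$.

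\begin{lemma}\label{L-null}
Suppose that $N$ is infinite and $\fF$ is inner amenable. Then $\inf_{z\in Z}\lambda_z(\partial\cP)=0$ for every clopen partition $\cP$.
\end{lemma}

\begin{proof}
The group $\Gamma$ is nonamenable, so there is a local Reiter sequence for $\fF\act\fF\setminus\{1\}$. Applying \eqref{E-T} to the square roots of its terms, we perturb it to a sequence $(\mu_n)$ of $N$-invariant probability measures. These still satisfy $\|h\mu_n-\mu_n\|\to0$ for $h\in\fF$ and $\mu_n(\{g:gU=U\})\to1$ for clopen $U$. They are carried by the set $\fF_0$ of elements with finite $N$-conjugacy class. For $g\in\fF_0$ the centralizer of $g$ in $N$ permutes the level sets of $c_g$, and so $c_g$ factors through $Z$.

We will use the following observation twice.
\begin{itemize}
\item[$(*)$] Let $R\subseteq X\times X$ be a compact set disjoint from the diagonal, and let $J\subseteq\fF$ satisfy $\mu_n(J)\to1$. Suppose that for all $(x,x')\in R$ and $f,f'\in J$, the equality $c_f(x')=c_{f'}(x')$ implies $c_f(x)=c_{f'}(x)$. Then for each $t\in\Gamma$, with $\mu_n$-probability tending to one, $c_{t^{-1}gt}(x)=c_g(x)$ for all $(x,x')\in R$.
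\end{itemize}
Indeed, given $(x,x')\in R$ choose $r\in\Gamma$ with $rx'\notin\{x,tx\}$. By Lemma~\ref{L-germs} there are $h,h'\in\fA$ with $c_h(x)=t$, $c_{h'}(x)=1$, and $c_h(x')=c_{h'}(x')=r$. By compactness finitely many pairs $(h,h')$ serve for all of $R$. With probability tending to one, for all of these pairs, $g$ preserves the level sets of $c_{h^{-1}}$ and $c_{h'^{-1}}$, and the elements $f=h^{-1}gh$ and $f'=h'^{-1}gh'$ lie in $J$. By \eqref{E-conj} we then have $c_f(x')=c_{r^{-1}gr}(x')=c_{f'}(x')$, and so $c_{t^{-1}gt}(x)=c_f(x)=c_{f'}(x)=c_g(x)$. This proves $(*)$.

Let $\fF_1$ be the centralizer of $N$ in $\fF$. We claim that $\mu_n(\fF_1)\not\to1$. Otherwise, fix $u\in N\setminus\{1\}$. Since $c_f(ux)=uc_f(x)u^{-1}$ for $f\in\fF_1$, we can apply $(*)$ with $J=\fF_1$, $R=\{(x,ux):x\in X\}$, and $t$ ranging over a finite generating set for $\Gamma$. It shows that $g$ commutes with $\Gamma$ with probability tending to one. But by expansivity there is a clopen partition whose translates separate points, and an element which commutes with $\Gamma$ and preserves the members of this partition is trivial. This proves the claim.

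Next apply $(*)$ with $J=\fF_0$ and with $R$ the set of pairs which lie in the same fiber of $\pi$ and in different members of $\cP$. We find that $\mu_n(W)\to1$, where
\[
W=\{g\in\fF_0:c_{t^{-1}gt}=c_g\text{ on }\partial\cP\text{ for all }t\in S\}.
\]

Let $O$ be a finite $N$-conjugacy class in $\fF$ with $|O|>1$. For $z\in Z$ let $q(z)$ be the proportion of pairs $(g,g')\in O^2$ with $c_g(z)\ne c_{g'}(z)$. This function is continuous, $N$-invariant, and not identically zero. So there is a $z_0$ such that it equals a constant $q>0$ on the support of $\lambda=\lambda_{z_0}$. Apply \eqref{E-T} to the vector $|O|^{-1/2}\sum_{g\in O}\delta_g\otimes\delta_{c_g(z)}$ in $\ell^2(O)\otimes\ell^2(\Gamma)$, with $N$ acting on the first factor. This gives
\begin{equation}\label{E-q}
q(z)\le\frac{2C}{|O|}\,\big|\{(g,t)\in O\times S:c_{t^{-1}gt}(z)\ne c_g(z)\}\big| .
\end{equation}
The pseudometric $\rho(g,g')=\lambda(\{c_g\ne c_{g'}\})$ on $O$ is $N$-invariant and has average $q$. By transitivity the average distance from each single point is $q$, and so $\rho\le2q$. Integrate \eqref{E-q} over $\partial\cP$. The elements of $W$ contribute nothing, and every other pair $(g,t)$ contributes at most $2q$ to the integrated count. Therefore
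\[
\frac{|O\setminus W|}{|O|}\ge\frac{\lambda(\partial\cP)}{4C|S|}.
\]
Since $\mu_n$ is uniform on each such class, we conclude that
\[
(1-\mu_n(\fF_1))\inf_{z\in Z}\lambda_z(\partial\cP)\le4C|S|\,(1-\mu_n(W))\to0 ,
\]
and the lemma follows from the claim.
\end{proof}

\begin{theorem}\label{T-T}
Let $\Gamma$ be an infinite finitely generated group having a normal subgroup $N$ with property (T) such that $\Gamma/N$ is amenable. Let $\Gamma\act X$ be a free minimal expansive action on the Cantor set. Then the following are equivalent:
\begin{enumerate}
\item $[[\Gamma\act X]]$ is inner amenable,
\item $\Gamma$ is inner amenable and the action has F{\o}lner packings,
\item every intermediate group is McDuff and JS-stable.
\end{enumerate}
\end{theorem}

\begin{proof}
In view of Theorems~\ref{T-converse} and \ref{T-main}, we need only derive the existence of packings from (i). If $N$ is finite then $\Gamma$ is amenable and Example~\ref{E-amenable} applies, so suppose that $N$ is infinite. Let $K$, $\cP$, and $\eps$ be given. By freeness we may assume that $sP\cap tP=\emptyset$ for all $P\in\cP$ and distinct $s,t\in K$. Let $\delta>0$, and let $T\subseteq\Gamma$ be a finite set which maps bijectively onto a nonempty set $\bar T\subseteq\Gamma/N$ with $|t\bar T\triangle\bar T|<\delta|\bar T|$ for $t\in K$.

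Apply Lemma~\ref{L-null} to $\bigvee_{t\in T}t^{-1}\cP$ and pass to a large $k$. We find a $z\in Z_k$ such that, for all but a proportion $\delta$ of the $u\in N/N_k$, we have $tuz\notin\partial_k\cP$ for every $t\in T$. This is an open condition on $z$. By the Baire category theorem we may thus assume that $z$ is not on the boundary of the fixed point set of any element of $\Gamma$. Then every element which fixes $z$ fixes a neighborhood of it pointwise.

Push the uniform probability measure on $TN/N_k$ forward under $s\mapsto sz$, and restrict the result to the complement of $\partial_k\cP$. This gives a measure $\omega$ of mass at least $1-\delta$ with $\|t\omega-\omega\|<3\delta$ for $t\in K$. If $\delta$ is small enough, then integrating over $c>0$ shows that some set $E=\{\omega>c\}$ satisfies $\sum_{t\in K}|tE\triangle E|<\eps|E|$.

For $e\in E$ choose $s_e\in\Gamma$ with $s_ez=e$. Let $B$ be a clopen neighborhood of $z$ and put $Q_e=\pi_k^{-1}(s_eB)$. If $B$ is small enough then the $Q_e$ are pairwise disjoint, each lies in a member of $\cP$, and $tQ_e=Q_{te}$ whenever $t\in K$ and $te\in E$. By our assumption on $\cP$, they form a $(K,\cP,\eps)$-packing.
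\end{proof}

\begin{corollary}\label{C-T}
Let $\Gamma\act X$ be a free minimal expansive action on the Cantor set of an infinite group with property (T). Then the conditions in Theorem~\ref{T-T} hold if and only if $\Gamma$ has infinitely many finite conjugacy classes and the action is a regular Toeplitz subshift.
\end{corollary}

\begin{proof}
Take $N=\Gamma$. By \eqref{E-T}, $\Gamma$ is inner amenable if and only if it has infinitely many finite conjugacy classes. By minimality each $Z_k$ is finite and all of the $\lambda_z$ coincide. So if $\fF$ is inner amenable, then by Lemma~\ref{L-null} the countably many sets $\partial\cP$ are null, which means that $X$ is a regular extension of $Z$. The converse follows from Example~\ref{E-regular}.
\end{proof}

\section{Simple McDuff groups}\label{S-range}

We now ask for which groups $\Gamma$ all, or some, free minimal actions have McDuff alternating group.

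\begin{theorem}\label{T-all}
A countably infinite group $\Gamma$ is amenable if and only if $\fA(\Gamma,X)$ is inner amenable for every free minimal action $\Gamma\act X$ on the Cantor set. The same is true with the McDuff property, property Gamma, or JS-stability in place of inner amenability.
\end{theorem}

\begin{proof}
The forward implications are due to \cite{KT,KP} and also follow from Theorem~\ref{T-main}. By Theorem~2 of \cite{Ele}, $\Gamma$ has a free minimal Cantor action into which every free p.m.p.\ action of $\Gamma$ embeds equivariantly off a null set. This action carries a Bernoulli measure, so if $\Gamma$ is nonamenable then Theorem~\ref{T-Bernoulli} applies to it.
\end{proof}

\begin{theorem}\label{T-some}
For a countably infinite residually amenable group $\Gamma$ the following are equivalent:
\begin{enumerate}
\item $\Gamma$ is inner amenable,
\item some minimal topologically free Cantor action of $\Gamma$ has an inner amenable intermediate group,
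\item for some free minimal Cantor action of $\Gamma$, every intermediate group is McDuff and JS-stable.
\end{enumerate}
If $\Gamma$ is finitely generated and residually finite, then the action in (iii) can be taken to be expansive, so that $\fA(\Gamma,X)$ is simple and finitely generated.
\end{theorem}

\begin{proof}
By Theorems~\ref{T-converse} and \ref{T-main} it suffices to construct a free minimal action with F{\o}lner packings. Take normal subgroups $N_1\supseteq N_2\supseteq\cdots$ with trivial intersection and amenable quotients, and free Cantor actions $\Gamma/N_k\act Y_k$ (see \cite{Ele}). Let $X$ be a minimal subset of $\prod_kY_k$. The action on $X$ is free, and so $X$ is a Cantor set. Given $K$ and $\cP$, choose $k$ so that $K$ injects into $\Gamma/N_k$ and the members of $\cP$ depend only on the first $k$ coordinates. The amenable group $\Gamma/N_k$ acts freely on the image of $X$ in $Y_1\times\dots\times Y_k$. The packings constructed there as in Example~\ref{E-amenable} pull back to the required packings of $X$.

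For the last assertion we need, by Example~\ref{E-regular}, a free regular Toeplitz subshift. These exist by Proposition~3.8 of \cite{CCG}, and we include a short construction. Take the $N_k$ to be strictly decreasing and of finite index, with $N_1=\Gamma$. Let $Z$ be the compact group $\varprojlim\Gamma/N_k$. Define $f:Z\setminus\{1\}\to\{0,1\}$ to be the parity of $k$ on $\overline{N_k}\setminus\overline{N_{k+1}}$, and set
\[
X=\{(z,x)\in Z\times\{0,1\}^\Gamma:x_t=f(tz)\text{ whenever }tz\ne1\}.
\]
This is a closed set on which $\Gamma$ acts freely by $s(z,x)=(sz,(x_{ts})_t)$. The fibers over $Z\setminus\Gamma$ are singletons. They are dense in $X$, because $f$ takes both values on $Z\setminus\Gamma$ arbitrarily near $1$. Every nonempty closed invariant set projects onto $Z$ and so contains these fibers. Hence $X$ is a minimal regular extension of $Z$.

If $(z,x)$ and $(za,x)$ both belong to $X$ with $a\ne1$, then $f(y)=f(ya)$ for a dense set of $y$. This is impossible, since $f$ is constant near $a$ and oscillates near $1$. So $X$ embeds in $\{0,1\}^\Gamma$, and the action is expansive.
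\end{proof}

\begin{remark}
The last assertion of Theorem~\ref{T-some} applies to every finitely generated residually finite group with infinite center. Examples are $F_2\times\Z$, the braid groups, and arithmetic lattices in the semidirect product of ${\rm Sp}_4(\R)$ with the five-dimensional Heisenberg group, which have property (T) \cite{BHV}.

When $\Gamma$ is nonamenable, the resulting simple groups are C$^*$-simple \cite{LM,Sca}. They are not isomorphic to the alternating group of any minimal topologically free action of an amenable group $\Lambda$, and so are not among the simple groups treated in \cite{KT,KP}. Indeed, an isomorphism would give a continuous orbit equivalence (Theorem~2.4 of \cite{KT}). Then $\Gamma$ would act freely on some $\Lambda$-orbit by piecewise translations, and would therefore preserve a mean on it.
\end{remark}

Theorems~\ref{T-main} and \ref{T-T} give partial answers to the following question, and Theorem~\ref{T-IAstable} answers its analogue for JS-stability when there is an invariant measure. Our proof of the McDuff property relies on the disjointness of the sets in a packing, both for the Gaussian limit in Lemma~\ref{L-Haar} and for the independence of the unitaries $U_B$. We do not know how to dispense with it.

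\begin{question}\label{Q-main}
Let $\Gamma\act X$ be a minimal topologically free action on the Cantor set such that $\fA(\Gamma,X)$ is finitely generated and inner amenable. Must $\fA(\Gamma,X)$ be McDuff?
\end{question}

\end{document}
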